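\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
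\newcommand{\Ga}{\Gamma}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\PP}{\mathbb P}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\One}{\mathbf 1}

\begin{document}

\title{Linear response and moderate deviations:\\ the exact range for
splittable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved the Moderate Deviations Principle for splittable random
fields up to a logarithmic distance from large deviations, and asked whether
this gap is real. Here his range $\la\log^d(r_1\cdots r_d)\to0$, for a box with
sides $r_1,\dots,r_d$, is enlarged to $\la\log r_1\cdots\log r_d\to0$. A
bounded field shows that no further enlargement is possible, in any dimension
and for any shape of the boxes.
\end{abstract}

\setcounter{tocdepth}{2}
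\tableofcontents

\section{Introduction, and main results formulated}\label{sect1}

Splittable random processes and fields were introduced by Tsirelson in
\cite{I} and \cite{II}; the definition is recalled in Sect.~\ref{sect2}. For
the integral of such a field over a box with sides $r_1,\dots,r_d$ he found the
quadratic asymptotics of the cumulant generating function (``linear response'')
in the range $\la\log^d(r_1\cdots r_d)\to0$, and deduced the Moderate
Deviations Principle (MDP) \cite[Th.~1.1, Cor.~1.2]{III}. The same power of the
logarithm appears in the sequels \cite{IV}, \cite{V}. It leaves a gap between
moderate and large deviations, and at the end of \cite[Sect.~1]{II} he asks
whether the gap is genuine or is caused by the method. We answer by finding the
exact range.

\begin{theorem}[\emph{linear response}]\label{th1}
For every splittable centered stationary random field $X$ on $\R^d$ there is
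$\si\in[0,\infty)$ such that
\[
\lim_{\substack{r_1,\dots,r_d\to\infty\\ \la\log r_1\cdots\log r_d\to0}}
\frac1{r_1\cdots r_d\,\la^2}\log\Ex\exp\la
\int_{[0,r_1]\times\dots\times[0,r_d]}X_t\,\D t=\frac{\si^2}2\,.
\]
\end{theorem}

Here $\la\ne0$, and no relation between the sides is assumed. Since
$\log r_1\cdots\log r_d\le d^{-d}\log^d(r_1\cdots r_d)$, this contains
\cite[Th.~1.1]{III}. For $d\ge2$ it is stronger. For instance, if $r_1=r$ and
the other sides equal $\log r$, it requires $\la\log r\,(\log\log r)^{d-1}\to0$
instead of $\la\log^d r\to0$.

\begin{corollary}[\emph{moderate deviations}]\label{cor1}
If $\si\ne0$ in Theorem \ref{th1}, then
\[
\frac1{c^2}\log\PP\bigg(\int_{[0,r_1]\times\dots\times[0,r_d]}X_t\,\D t\ge
c\si\sqrt{r_1\cdots r_d}\bigg)\to-\frac12
\]
as $r_1,\dots,r_d,c\to\infty$ and
$c\log r_1\cdots\log r_d/\sqrt{r_1\cdots r_d}\to0$.
\end{corollary}

For a box $B$ with sides $r_1,\dots,r_d$ we write $\vol B=r_1\cdots r_d$,
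$\width B=\min_i r_i$, and
\[
X(B)=\int_BX_t\,\D t\,,\qquad \La_B(\la)=\log\Ex\exp\la X(B)\,.
\]
If $\width B\ge1$, we also write
\[
L(B)=(1+\log r_1)\cdots(1+\log r_d)\,.
\]
Of course, $L(B)\sim\log r_1\cdots\log r_d$ as $\width B\to\infty$.

\begin{theorem}[\emph{sharpness}]\label{th2}
For every $d\ge1$ there exist a bounded, sample continuous, splittable centered
stationary random field $X$ on $\R^d$ with $\si>0$, and a number $\ka>0$, such
that the following holds for every $\de\in(0,1]$ and every sequence of boxes
$B_n$ with $\width B_n\to\infty$. Denote $v_n=\vol B_n$.

(a) If $\la_n\to0$ and $\la_nL(B_n)\ge\de$ for all $n$, then
\[
\liminf_{n\to\infty}\frac{\La_{B_n}(\la_n)}{v_n\la_n^2}\ge
\frac{\si^2}2+\ka\de\,.
\]

(b) If $c_n/\sqrt{v_n}\to0$ and $c_nL(B_n)/\sqrt{v_n}\ge\de$ for all $n$, then
\[
\liminf_{n\to\infty}\frac1{c_n^2}\log
\PP\big(X(B_n)\ge c_n\si\sqrt{v_n}\big)>-\frac12\,.
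\]
\end{theorem}

Thus, for this one field, and for any sequence with $\width B_n\to\infty$ and
$\la_n\to0+$, linear response holds \emph{if and only if} $\la_nL(B_n)\to0$.
The same is true of the MDP and the condition of Corollary \ref{cor1}. (Both
signs of $\la$ are treated in Remark \ref{signs}.) In particular, the gap is
genuine, and for cubes Tsirelson's exponent $d$ is optimal.

Theorem \ref{th1} follows from an estimate whose first part needs neither
stationarity nor large width.

\begin{theorem}[\emph{remainder}]\label{th3}
For every uniformly splittable family of centered random fields on $\R^d$ there
is $C$ such that the following holds for every member $X$ and every box $B$
with $\width B\ge1$.

(a) If $C|\la|L(B)\le1$, then
\[
\Big|\La_B(\la)-\frac{\la^2}2\Var X(B)\Big|\le
C\Big(|\la|L(B)+|\la|^{\frac1{d+1}}\Big)\la^2\vol B\,.
\]

(b) If $X$ is stationary, then, with a number $\si\ge0$ that depends on $X$
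only,
\[
\Big|\frac{\Var X(B)}{\vol B}-\si^2\Big|\le\frac C{\sqrt{\width B}}\,.
\]
\end{theorem}

By Theorem \ref{th2}(a), the term $|\la|L(B)$ has the right order. We do not
claim that the exponent $\frac1{d+1}$ is optimal; it does not affect the range.

In \cite{IV} a more restrictive notion of splittability, for random signed
measures, is used in order to integrate against test functions. The next result
is \cite[Th.~1.5]{IV} when $r_1=\dots=r_d$.

\begin{corollary}[\emph{test functions}]\label{cor2}
Let $X$ be stationary, and splittable in the sense of \cite{IV}. Then for every
continuous compactly supported $\phi:\R^d\to\R$, in the range of Theorem
\ref{th1},
\[
\frac1{r_1\cdots r_d\,\la^2}\log\Ex\exp\la\int_{\R^d}
\phi\Big(\frac{t_1}{r_1},\dots,\frac{t_d}{r_d}\Big)X_t\,\D t\to
\frac{\si^2}2\int_{\R^d}\phi^2(t)\,\D t\,.
\]
\end{corollary}

The idea of halving a box repeatedly, paying for each cut by H\"older's
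inequality, is Tsirelson's, and Sections \ref{sect2}--\ref{sect4} rest on it.
We count the cuts in each direction separately, and record their cost by
two-parameter bounds of Bernstein type, as Merlev\`ede, Peligrad and Rio do in
\cite{MPR11}. This shortens the argument so much that no result of
\cite{I,II,III} has to be assumed. The field of Theorem \ref{th2} is new, as
far as we know.

For $d=1$, logarithmic losses are known under other kinds of weak dependence.
The MDP for bounded, exponentially strongly mixing sequences is proved in
\cite{MPR09} with the factor $\log n\log\log n$. Adamczak \cite{Ad} has a
Bernstein inequality for Markov chains with the factor $\log n$, and an example
showing that a logarithm is needed there. Stationary sequences that obey the MDP
only on a given part of the moderate range are constructed in \cite{T12}.

Theorem \ref{th2} is proved in Sect.~\ref{sect6}, and the other results in
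Sect.~\ref{sect4}.

\section{Single-step bounds}\label{sect2}

\emph{A digression on cumulant generating functions.}
For a random variable $Z$ we write $\La_Z(\la)=\log\Ex\E^{\la Z}$. H\"older's
inequality says that
\begin{equation}\label{holder}
\La_{Z_1+Z_2}(\la)\le\theta_1\La_{Z_1}(\la/\theta_1)+
\theta_2\La_{Z_2}(\la/\theta_2)
\end{equation}
for $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$. Given $a,b>0$, let
$\Ga(a,b)$ be the class of all $Z$ such that $\Ex Z=0$ and
\[
\La_Z(\la)\le\frac{a^2\la^2}{1-b|\la|}\qquad\text{whenever }b|\la|<1\,.
\]
This class grows with $a$ and $b$, it is invariant under $Z\mapsto-Z$, and its
members satisfy $\Var Z\le2a^2$. Item (a) below is taken from \cite{MPR11}.

\begin{lemma}\label{gamma}
(a) If $Z_1\in\Ga(a_1,b_1)$ and $Z_2\in\Ga(a_2,b_2)$, then
$Z_1+Z_2\in\Ga(a_1+a_2,b_1+b_2)$.

(b) If $Z_1,\dots,Z_M\in\Ga(a,b)$ are independent, then their sum belongs to
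$\Ga(a\sqrt M,b)$.

(c) If $U,V$ are independent, of mean zero, and $U+V\in\Ga(a,b)$, then
$U\in\Ga(a,b)$.

(d) If $\Ex Z=0$ and $\Ex\E^{\eps|Z|}\le2$, then $Z\in\Ga(1/\eps,1/\eps)$.
\end{lemma}

\begin{proof}
(a) Put $a=a_1+a_2$, $b=b_1+b_2$, and use \eqref{holder} with
$\theta_j=b_j|\la|+(1-b|\la|)a_j/a$. The right-hand side is at most
\[
\sum_{j=1}^2\frac{a_j^2\la^2}{\theta_j-b_j|\la|}=\frac{a^2\la^2}{1-b|\la|}\,.
\]
Item (b) is immediate, and (c) holds since $\La_V\ge0$. In (d) we have
$\Ex|Z|^m\le m!\,\eps^{-m}$ for $m\ge1$, whence
$\La_Z(\la)\le\Ex\E^{\la Z}-1\le\sum_{m\ge2}(|\la|/\eps)^m$.
\end{proof}

\begin{lemma}\label{taylor}
If $Z\in\Ga(a,a)$ and $4a|\la|\le1$, then
$|\La_Z(\la)-\frac12\la^2\Var Z|\le\const\cdot(a|\la|)^3$, with an absolute
constant.
\end{lemma}

\begin{proof}
By scaling, let $a=1$. Then $\Ex\E^{|Z|/2}\le2\E^{1/2}$, and
\[
\big|\E^{\la Z}-1-\la Z-\tfrac12\la^2Z^2\big|\le
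\tfrac16|\la Z|^3\E^{|Z|/4}\le\const\cdot|\la|^3\E^{|Z|/2}\,.
\]
So the number $u=\Ex\E^{\la Z}-1\ge0$ equals $\frac12\la^2\Var Z+O(|\la|^3)$.
Finally, $|\log(1+u)-u|\le u^2=O(\la^4)$.
\end{proof}

\emph{Now the fields.}
We recall the setting of \cite[Sect.~1]{II}. A box is a product of $d$ bounded
nondegenerate intervals. A \emph{centered random field} on $\R^d$ is a family
of integrable, mean zero random variables $X(B)$, indexed by boxes, such that
$X(B)=X(B')+X(B'')$ a.s.\ whenever a coordinate hyperplane cuts $B$ into $B'$
and $B''$. The notation $\int_BX_t\,\D t$ may be purely symbolic. The field is
\emph{stationary} if its distribution is invariant under shifts.\footnote{The
measurability in $r_1,\dots,r_d$ that is assumed in \cite{III} is not needed
here.} For $d=0$ there is only one box; it has $\vol B=L(B)=1$, conditions on
its sides are void, and a field is a single random variable.

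A \emph{split} of $X$ is a triple $X^0,X^-,X^+$ of fields on one probability
space, each distributed as $X$, with $X^-$ independent of $X^+$. For $a<r<b$,
its \emph{leak} along the hyperplane $t_1=r$ on the strip $a\le t_1\le b$ is
the centered field on $\R^{d-1}$ given by
\[
Y(A)=X^-([a,r]\times A)+X^+([r,b]\times A)-X^0([a,b]\times A)\,.
\]
Leaks along the hyperplanes $t_i=r$ are defined in the same way.

\begin{definition}[{\cite[Def.~1.4]{II}}]\label{def}
A family of centered fields on $\R^0$ is \emph{uniformly splittable} if there
is $\eps>0$ such that $\Ex\E^{\eps|X|}\le2$ for all members $X$. For $d\ge1$, a
family on $\R^d$ is uniformly splittable if

(a) there are a box $B_0$ and $\eps>0$ such that $\Ex\exp\eps|X(B_0+s)|\le2$
for all members $X$ and all $s\in\R^d$;

(b) to every member $X$ and every hyperplane $t_i=r$ one can assign a split of
$X$ so that the leaks of these splits along their hyperplanes, on all strips,
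form a uniformly splittable family on $\R^{d-1}$.

A field is \emph{splittable} if it forms a uniformly splittable family by
itself.
\end{definition}

We call the family in (b) the \emph{family of leaks}. Let a coordinate
hyperplane cut a box $B$ into $B'$ and $B''$, and let $A\subset\R^{d-1}$ be the
cross-section. The split assigned to this hyperplane provides random variables
$U,V,Z$, with $U,V$ independent, such that
\begin{equation}\label{step}
U\sim X(B')\,,\quad V\sim X(B'')\,,\quad Z\sim Y(A)\,,\quad U+V-Z\sim X(B)\,.
\end{equation}
Here $Y$ belongs to the family of leaks, and $\sim$ denotes equality in
distribution.

The next lemma is a variant of \cite[Lemmas 2.9, 2.12]{II}.

\begin{lemma}\label{small}
For every uniformly splittable family and every $R$ there is $C$ such that
$X(B)\in\Ga(C,C)$ for all members $X$ and all boxes $B$ with sides at most $R$.
\end{lemma}

\begin{proof}
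We use induction on $d$; the case $d=0$ is Lemma \ref{gamma}(d). Say that a set
of boxes is good if a single $C$ serves all these boxes and all $X$. Let
$\rho_1,\dots,\rho_d$ be the sides of $B_0$. Let $\mathcal B_i$ consist of the
boxes whose sides satisfy $r_j\le\rho_j$ for $j\le i$ and $r_j=\rho_j$ for
$j>i$. By Lemma \ref{gamma}(d), $\mathcal B_0$ is good.

Suppose that $\mathcal B_{i-1}$ is good. A box
$B'\in\mathcal B_i\setminus\mathcal B_{i-1}$ can be cut off from a box
$B\in\mathcal B_{i-1}$. In \eqref{step} both $U+V-Z$ and $Z$ then lie in a
fixed class $\Ga(C,C)$, the latter by the induction hypothesis for the family
of leaks. By Lemma \ref{gamma}(a,c), $U\in\Ga(2C,2C)$. So $\mathcal B_i$ is
good.

It follows that $\mathcal B_d$ is good. A box with sides at most $R$ can be cut
into at most $\prod_i\lceil R/\rho_i\rceil$ boxes of $\mathcal B_d$, and Lemma
\ref{gamma}(a) completes the proof.
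\end{proof}

\section{Multi-step bounds}\label{sect3}

\emph{A digression on partitions.}
Let $B$ be a box with sides $r_1,\dots,r_d\ge1$, and let $\rho\ge1$. A
\emph{$\rho$-partition} of $B$ is obtained by dividing the $i$-th side into
$2^{n_i}$ equal parts, where for each $i$ either $n_i=0$ or
$2^{-n_i}r_i\ge\rho$. Its cells $B_j$ are translates of one another, of width
at least $1$.

\emph{Now the fields.}
We compare $X(B)$ with the sum that would arise if the cells were independent.
Item (a) below sharpens \cite[Th.~1.5]{II}.

\begin{proposition}\label{multi}
For every uniformly splittable family on $\R^d$ there is $C$ such that the
following holds for every member $X$ and every box $B$ with $\width B\ge1$.

(a) $X(B)\in\Ga\big(C\sqrt{\vol B},\,CL(B)\big)$.

(b) For every $\rho$-partition $(B_j)$ of $B$ there are random variables $S,T$
on one probability space such that $S\sim X(B)$, $T$ is distributed as a sum of
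independent copies of the variables $X(B_j)$, one for each cell, and
\[
S-T\in\Ga\big(C\sqrt{\vol B/\rho},\,CL(B)\big)\,.
\]
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=0$ only (a) is needed, and it is Lemma
\ref{gamma}(d). Let $d\ge1$, and let $C_1$ be the constant in (a) for the
family of leaks. Denote $v=\vol B$.

Item (b). We reach the partition in $n=n_1+\dots+n_d$ steps, each of which
halves all the current cells in one common direction. Let $T_m$ be a sum of
independent copies of the integrals of $X$ over the cells present after $m$
steps. Then $T_0\sim X(B)$ and $T_n\sim T$.

Consider a step in direction $i$, applied to $M$ cells whose $i$-th side is
$s$. Each cross-section $A$ has width at least $1$, and
\[
\vol A=\frac v{Ms}\,,\qquad L(A)\le\frac{L(B)}{1+\log r_i}\,.
\]
Apply \eqref{step} to the $M$ cells, on independent probability spaces. This
couples $T_m$ with $T_{m+1}$ so that their difference is a sum of $M$
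independent variables of class $\Ga(C_1\sqrt{\vol A},C_1L(A))$. By Lemma
\ref{gamma}(b),
\[
T_{m+1}-T_m\in\Ga\Big(C_1\sqrt{\frac vs},\ \frac{C_1L(B)}{1+\log r_i}\Big)\,.
\]
We realize all these couplings at once, by letting $T_0,\dots,T_n$ be the
Markov chain with the given distributions of consecutive pairs. By Lemma
\ref{gamma}(a), the parameters of the steps add up.

In direction $i$ there are $n_i\le2\log r_i$ steps. Their values of $s$ are at
least $2\rho$ and form a geometric progression with ratio $2$, so that
$\sum s^{-1/2}\le3\rho^{-1/2}$. Summing over $i$ we get (b) with $C=3dC_1$.

Item (a). Take the $1$-partition whose cells have all sides in $[1,2)$. It has
at most $v$ cells. By Lemmas \ref{small} and \ref{gamma}(b),
$T\in\Ga(C_2\sqrt v,C_2)$ for some constant $C_2$. Since $L(B)\ge1$, Item (b)
and Lemma \ref{gamma}(a) give (a) with $C=3dC_1+C_2$. This constant serves (b)
as well.
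\end{proof}

\begin{corollary}\label{var}
In the setting of Prop.~\ref{multi}, $\Var X(B)\le2C^2\vol B$, and for every
$\rho$-partition
\[
\Big|\Var X(B)-\sum_j\Var X(B_j)\Big|\le\frac{4C^2\vol B}{\sqrt\rho}\,.
\]
\end{corollary}

\begin{proof}
By (a), applied to $B$ and to the cells, the $L_2$ norms of $S$ and $T$ are at
most $C\sqrt{2\vol B}$. By (b), they differ by at most $C\sqrt{2\vol B/\rho}$.
\end{proof}

\section{Quadratic approximation based on Sect.~\ref{sect3}}\label{sect4}

Throughout this section $C$ is the constant of Prop.~\ref{multi}, and the
constants in $O(\cdot)$ depend only on $C$ and $d$.

\begin{proof}[Proof of Theorem \ref{th3}(a)]
Let $0<|\la|L(B)\le\eps$, where $\eps\le1$ is small enough in terms of $C$ and
$d$. Put
\[
v=\vol B\,,\qquad\eta=|\la|^{\frac1{d+1}}\,,\qquad\rho=\eta^{-2}\,,\qquad
\theta=\eta+2C|\la|L(B)\,.
\]
We may assume that $\theta\le\frac12$. Choose the $\rho$-partition that leaves
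the sides shorter than $2\rho$ undivided and cuts the others into pieces of
length in $[\rho,2\rho)$. Its cells have volume $v_0\le(2\rho)^d$. Let $S,T$ be
given by Prop.~\ref{multi}(b), and let $Z=S-T$.

Since $1+\log r\le2\sqrt r$ for $r\ge1$, Prop.~\ref{multi}(a) gives
$X(B_j)\in\Ga(a,a)$ with $a=2^dC\sqrt{v_0}$. Note that
$a|\la|=O(\eta^{-d}\eta^{d+1})=O(\eta)$. So, $\eps$ being small, Lemma
\ref{taylor} applies to each of the $v/v_0$ cells and to every $\mu$ with
$|\mu|\le2|\la|$. The errors sum to
$O\big(\frac v{v_0}a^3|\la|^3\big)=O(\eta\la^2v)$. Also,
$\Var T=\Var S+O(\eta v)$ by Corollary \ref{var}. Hence
\begin{equation}\label{T}
\La_T(\mu)=\tfrac12\mu^2\Var S+O(\eta\la^2v)\qquad\text{for }|\mu|\le2|\la|\,.
\end{equation}
Next, $Z\in\Ga(C\eta\sqrt v,CL(B))$. If $|\mu|\le|\la|/\theta$, then
$CL(B)|\mu|\le\frac12$, and so
\begin{equation}\label{Z}
0\le\theta\La_Z(\mu)\le\frac{2C^2\eta^2v\la^2}\theta\le2C^2\eta\la^2v\,.
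\end{equation}
Applying \eqref{holder} to $S=T+Z$ and to $T=S-Z$ we get
\begin{align*}
\La_S(\la)&\le(1-\theta)\La_T\Big(\frac\la{1-\theta}\Big)+
\theta\La_Z\Big(\frac\la\theta\Big)\,,\\
(1-\theta)\La_S(\la)&\ge\La_T\big((1-\theta)\la\big)-
\theta\La_Z\Big(-\frac{(1-\theta)\la}\theta\Big)\,.
\end{align*}
By \eqref{T} and \eqref{Z},
\[
(1-\theta)\frac{\la^2}2\Var S-O(\eta\la^2v)\le\La_S(\la)\le
\frac1{1-\theta}\cdot\frac{\la^2}2\Var S+O(\eta\la^2v)\,.
\]
As $\Var S=O(v)$, the total error is $O(\theta\la^2v)$, which is the claim.
\end{proof}

The additivity argument in the next proof follows \cite[Sect.~5]{III}.

\begin{proof}[Proof of Theorem \ref{th3}(b)]
By stationarity, $V(B)=\Var X(B)$ depends only on the sides of $B$. Let $2^nB$
be the dilation of $B$ by $2^n$. If $w=\width B\ge1$, then $2^nB$ has a
$w$-partition into $2^{nd}$ translates of $B$, and Corollary \ref{var} gives
\begin{equation}\label{dil}
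\big|2^{-nd}V(2^nB)-V(B)\big|\le\frac{4C^2\vol B}{\sqrt w}\,.
\end{equation}
For an arbitrary box $B$, apply this to $2^mB$ with large $m$. We see that
$2^{-nd}V(2^nB)$ is a Cauchy sequence; let $V_\infty(B)\ge0$ be its limit.

Let $B$ be cut into $B'$ and $B''$, with cross-section $A$. By \eqref{step} and
Prop.~\ref{multi}(a) for the family of leaks, for large $n$,
\[
\Big|\sqrt{V(2^nB)}-\sqrt{V(2^nB')+V(2^nB'')}\Big|\le
\const\cdot\sqrt{2^{n(d-1)}\vol A}\,.
\]
Dividing by $2^{nd/2}$ we get $V_\infty(B)=V_\infty(B')+V_\infty(B'')$. So
$V_\infty$ is additive in each side. Being nonnegative, it is monotone, and
therefore linear, in each side. That is, $V_\infty(B)=\si^2\vol B$ for some
$\si\ge0$. Now let $n\to\infty$ in \eqref{dil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In the given range, $\width B\to\infty$, $\la L(B)\to0$ and $\la\to0$. Combine
the two items of Theorem \ref{th3}.
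\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
It suffices to consider a sequence $(B_n,c_n)$ in the given range. Put
$v_n=\vol B_n$ and $Z_n=X(B_n)/(c_n\si\sqrt{v_n})$. For every $u\in\R$, Theorem
\ref{th1} with $\la=uc_n/(\si\sqrt{v_n})$ gives
$c_n^{-2}\log\Ex\exp(c_n^2uZ_n)\to u^2/2$. By the G\"artner--Ellis theorem
\cite[Th.~2.3.6]{DZ}, $Z_n$ obeys the large deviations principle with speed
$c_n^2$ and rate function $x^2/2$. Hence
$c_n^{-2}\log\PP(Z_n\ge1)\to-\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here boxes are taken half-open. In the terminology of \cite{IV}, $X$ is
$K$-splittable for some $K$. We use two facts about this notion.

First, multiplication by a Borel function bounded by $1$ preserves
$K$-splittability \cite[Cor.~2.3]{IV}. Second, a $K$-splittable field is
centered, satisfies $\Ex\exp(|X(B)|/K)\le2$ for all unit cubes $B$, and has for
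each coordinate hyperplane a split whose leaks on all strips are $K$-splittable
on $\R^{d-1}$; for $d=1$ the leaks satisfy $\Ex\exp(|Y|/K)\le2$
\cite[Def.~1.3, Cor.~2.16]{IV}. By induction on $d$, the second fact shows that
the $K$-splittable fields form a uniformly splittable family. We use the
constant $C$ of this family.

We may assume that $|\phi|\le1$. Let $\phi$ vanish outside $(-a,a)^d$, and put
$\phi_r(t)=\phi(t_1/r_1,\dots,t_d/r_d)$ and $B=\prod_i[-ar_i,ar_i)$. By Theorem
\ref{th3}(a) for the fields $\phi_rX$, it is enough to prove that
\[
\frac1{r_1\cdots r_d}\Var\int_B\phi_r(t)X_t\,\D t\to\si^2\int\phi^2(t)\,\D t
\qquad\text{as }r_1,\dots,r_d\to\infty\,.
\]
Fix $m$, and divide each side of $B$ into $2^m$ equal parts. By Corollary
\ref{var}, the variance over $B$ is the sum of the variances over the cells
$B_j$, up to $o(\vol B)$. On $B_j$ the function $\phi_r$ differs from its
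central value $\phi_j$ by at most $\omega_m$, where $\omega_m\le2$ does not
depend on $r$ and $\omega_m\to0$. The first fact and Corollary \ref{var} give
$\Var\int_{B_j}(\phi_r(t)-\phi_j)X_t\,\D t\le2C^2\omega_m^2\vol B_j$. So, by
Theorem \ref{th3}(b),
\[
\Var\int_{B_j}\phi_r(t)X_t\,\D t=
\big(\si^2\phi_j^2+O(\omega_m)+o(1)\big)\vol B_j\,.
\]
Sum over $j$, let $r_1,\dots,r_d\to\infty$, and then let $m\to\infty$.
\end{proof}

\section{A bounded splittable field with many scales}\label{sect5}

Let $W$ be the white noise on $\R^d$. Thus, the variables $W(A)$, for bounded
Borel sets $A$, are centered and jointly Gaussian, with
$\Ex W(A)W(A')=\vol(A\cap A')$. Let $\N=\{1,2,\dots\}$. For $k\in\N^d$ put
\[
Q_k=[0,2^{k_1}]\times\dots\times[0,2^{k_d}]\,,\qquad q_k=\vol Q_k\,,\qquad
p_k=k_1\cdots k_d\,,
\]
and
\[
\psi_k(x)=\min\Big(\big(x-q_k^{-1/4}\big)_+^2\,,\ p_k^{-2}\Big)\,,
\]
where $x_+=\max(x,0)$. Each $\psi_k$ is nonnegative, nondecreasing and
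Lipschitz. We apply it to the average of the noise over the \emph{window}
$t+Q_k$, and sum over all scales:
\begin{equation}\label{field}
\xi_k(t)=\psi_k\Big(\frac{W(t+Q_k)}{q_k}\Big)\,,\quad m_k=\Ex\xi_k(t)\,,\quad
X_t=\sum_{k\in\N^d}\big(\xi_k(t)-m_k\big)\,.
\end{equation}
We use continuous versions of the Gaussian fields $t\mapsto W(t+Q_k)$. Since
$\sum_kp_k^{-2}=(\pi^2/6)^d$, the series converges uniformly. So $X$ is
bounded, sample continuous, centered and stationary.

Here is the idea, to be made precise in Sect.~\ref{sect6}. Give the noise a
drift of order $\la\le1/L(B)$ on a box $B$. The usual response of $X_t$ is of
order $\la$. But the drift is also detected by the large windows that fit into
$B$. They come in about $L(B)$ shapes, and each shape adds about $\la^2$. The
extra response $\la^2L(B)$ is negligible only when $\la L(B)\to0$.

The variable $\xi_k(t)\le1$ vanishes unless a standard normal variable exceeds
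$q_k^{1/4}$, and at most $j^d$ indices $k$ have $q_k=2^j$. Therefore
\begin{equation}\label{mk}
m_k\le\E^{-\sqrt{q_k}/2}\,,\qquad\text{and}\qquad
\sum_kq_k\E^{-\eps\sqrt{q_k}}<\infty\ \text{ for all }\eps>0\,.
\end{equation}

The next lemma says that one window of each shape, weighted by its volume,
gives a sum with a bounded exponential moment, wherever the windows are placed.

\begin{lemma}\label{windows}
Let $\eps_0=6^{-d}/8$. There is $C_0=C_0(d)$ such that, for arbitrary points
$t^k\in\R^d$ ($k\in\N^d$),
\[
\Ex\exp\Big(\eps_0\sum_kq_k\xi_k(t^k)\Big)\le C_0\,.
\]
\end{lemma}

\begin{proof}
The variables $\zeta_k=W(t^k+Q_k)/\sqrt{q_k}$ are standard normal, and
\[
0\le\Ex\zeta_k\zeta_l\le
\frac{\prod_i2^{\min(k_i,l_i)}}{\sqrt{q_kq_l}}=\prod_i2^{-|k_i-l_i|/2}\,.
\]
As $\sum_{j\in\Z}2^{-|j|/2}<6$, the row sums of this covariance matrix are at
most $6^d$. The same bound follows for the eigenvalues of its finite principal
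submatrices. Diagonalizing, we get for every finite $J\subset\N^d$
\[
\Ex\exp\Big(2\eps_0\sum_{k\in J}\zeta_k^2\Big)\le
(1-4\eps_06^d)^{-|J|/2}=2^{|J|/2}\,.
\]
Further, $q_k\xi_k(t^k)\le\zeta_k^2$, and $\xi_k(t^k)=0$ unless
$\zeta_k^2\ge\sqrt{q_k}$. Hence
\[
\exp\big(\eps_0q_k\xi_k(t^k)\big)\le
1+\exp\big(2\eps_0\zeta_k^2-\eps_0\sqrt{q_k}\big)\,.
\]
Multiply these inequalities over a finite set of indices, expand the product
and take expectations. The result is at most
$C_0=\prod_k\big(1+\sqrt2\,\E^{-\eps_0\sqrt{q_k}}\big)$, which is finite by
\eqref{mk}. Monotone convergence completes the proof.
\end{proof}

\begin{proposition}\label{spl}
The field \eqref{field} is splittable.
\end{proposition}

\begin{proof}
We describe a class of fields that contains $X$ and is closed under taking
leaks. By a \emph{noise vector} we mean a jointly Gaussian system
$\mathbf W=(W^1,\dots,W^M)$ of white noises such that $W^j(A)$ and $W^l(A')$
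are uncorrelated whenever $A\cap A'$ is a null set. Let $\xi_k^j$ be built from
$W^j$ as in \eqref{field}.

Let $I\subset\{1,\dots,d\}$. A field \emph{of type $I$} is a field on $\R^d$ of
the form
\[
Y_t=\sum_k\One_{D_k}(t)\sum_{j=1}^{M}\pm\big(\xi_k^j(t)-m_k\big)\,,\qquad
M=2^{|I|}\,,
\]
where the signs depend on $j$ only, and
\[
D_k=\{t:\ r_i-2^{k_i}\le t_i<r_i\text{ for all }i\in I\}
\]
for some real numbers $(r_i)_{i\in I}$. Such a field is bounded and centered.
The field $X$ is of type $\emptyset$.

\emph{Step 1: size.} There is $\eps=\eps(d)>0$ such that, for every field $Y$
of type $I$ and every set
$E=\{t:s_i\le t_i\le s_i+1\text{ for all }i\notin I\}$,
\begin{equation}\label{size}
\Ex\exp\eps\int_E|Y_t|\,\D t\le2\,.
\end{equation}
Indeed, $E\cap D_k$ is a box of volume at most $q_k$. Parametrize it affinely,
$t=t^k(u)$ with $u\in[0,1]^d$. Then
\[
\int_E|Y_t|\,\D t\le\sum_{j=1}^M\int_{[0,1]^d}\sum_kq_k\xi_k^j(t^k(u))\,\D u+
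M\sum_kq_km_k\,.
\]
By convexity of the exponential function, Lemma \ref{windows} and \eqref{mk},
\[
\Ex\exp\frac{\eps_0}M\int_E|Y_t|\,\D t\le
C_0\exp\Big(\eps_0\sum_kq_km_k\Big)<\infty\,.
\]
Since $M\le2^d$, and $\Ex\E^{\alpha Z}\le(\Ex\E^Z)^\alpha$ for $0<\alpha\le1$,
we get \eqref{size} for small $\eps$.

\emph{Step 2: splits.} Let $Y$ be of type $I$, and let $i\notin I$,
$r_i\in\R$. Take an independent copy $\mathbf W'$ of $\mathbf W$. Let
$\mathbf W^-$ agree with $\mathbf W$ on the half-space $\{t_i<r_i\}$ and with
$\mathbf W'$ on its complement. Define $\mathbf W^+$ with the roles of
$\mathbf W$ and $\mathbf W'$ exchanged. The restrictions of a noise vector to
the two half-spaces are independent, so $\mathbf W^-$ and $\mathbf W^+$ are
independent copies of $\mathbf W$. Thus the fields $Y^0=Y$, $Y^-$, $Y^+$, built
from $\mathbf W$, $\mathbf W^-$, $\mathbf W^+$, form a split of $Y$. Put
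\[
\widehat Y_t=\begin{cases}Y^-_t-Y^0_t&\text{if }t_i<r_i\,,\\
Y^+_t-Y^0_t&\text{if }t_i\ge r_i\,.\end{cases}
\]
If $t_i\ge r_i$, all the windows $t+Q_k$ lie in the half-space where
$\mathbf W^+=\mathbf W$, and so $\widehat Y_t=0$. If $t_i<r_i-2^{k_i}$, the
window $t+Q_k$ lies in the half-space where $\mathbf W^-=\mathbf W$, and so the
$k$-th terms of $Y^-_t$ and $Y^0_t$ cancel. Therefore $\widehat Y$ is of type
$I\cup\{i\}$, with the noise vector $(\mathbf W^-,\mathbf W)$.

\emph{Step 3: induction.} For $m=0,\dots,d$, let $\mathcal F_m$ be the family
of all fields on $\R^m$ that are obtained from a field of some type $I$, with
$|I|=d-m$, by integrating each coordinate $t_i$, $i\in I$, over a bounded
interval. By Step 1, $\mathcal F_0$ is uniformly splittable, and for $m\ge1$
the family $\mathcal F_m$ satisfies Def.~\ref{def}(a) with the unit cube.

Integrating the split of Step 2 we get a split of a member of $\mathcal F_m$.
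Its leak on the strip $a\le t_i\le b$ is the corresponding integral of
$\widehat Y$, integrated also over $t_i\in[a,b]$. So this leak belongs to
$\mathcal F_{m-1}$. By induction every $\mathcal F_m$ is uniformly splittable,
and $X\in\mathcal F_d$.
\end{proof}

\begin{remark}
Steps 1 and 2 also verify the conditions of \cite[Def.~1.3]{IV} for $\eps X$.
So $X$ is splittable in the more restrictive sense too. It is measurable in the
sense of \cite{III}, since $X(B)$ depends continuously on $B$.
\end{remark}

\section{Lower bounds for the field of Sect.~\ref{sect5}}\label{sect6}

\emph{A digression on increasing variables.}
Consider the variables $f(W(A_1),\dots,W(A_n))$, where $f$ is Lipschitz and
nondecreasing in each argument. We call their limits in $L_2$
\emph{increasing}. Harris's inequality says that
\begin{equation}\label{harris}
\Cov(Z_1,Z_2)\ge0\qquad\text{for increasing }Z_1,Z_2\,.
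\end{equation}
Indeed, we may cut the sets $A_j$ into disjoint pieces, and nondecreasing
functions of independent variables are nonnegatively correlated \cite{EPW}. The
class of increasing variables is closed under limits in $L_2$ and under
nondecreasing Lipschitz functions of several variables. In particular, if $Z$
is increasing, then so is the indicator of $\{Z\ge x\}$, and so is $\E^{\la Z}$
when $Z$ is bounded and $\la>0$.

\emph{Now the field.}
From here on $X$ is the field \eqref{field}. For a box $B$ and a Borel set
$D\subset\N^d\times B$ put
\[
X[D]=\sum_k\int_{\{t:(k,t)\in D\}}\big(\xi_k(t)-m_k\big)\,\D t\,.
\]
This variable is bounded, centered and increasing, and $X[\N^d\times B]=X(B)$.
The functions $c_{k,l}(t)=\Cov(\xi_k(0),\xi_l(t))$ are continuous, and
nonnegative by \eqref{harris}. We have
\[
\frac{\Var X([0,R]^d)}{R^d}=\sum_{k,l}\int_{\R^d}c_{k,l}(t)
\prod_i\Big(1-\frac{|t_i|}R\Big)_+\D t\,.
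\]
So Theorem \ref{th3}(b) and monotone convergence give
\begin{equation}\label{sigma}
\si^2=\sum_{k,l}\int_{\R^d}c_{k,l}(t)\,\D t\in(0,\infty)\,,\qquad
\Var X[D]\le\si^2\vol B\,.
\end{equation}

For a cube $\De$ with side $R\ge4$, we collect the terms whose windows lie in
$\De$:
\[
G_\De=X\big[\{(k,t):t+Q_k\subset\De\}\big]\,,\qquad
\si_R^2=\frac{\Var G_\De}{R^d}\,.
\]
The variable $G_\De$ depends only on the noise in $\De$.

\begin{lemma}\label{block}
$\si_R\le\si$, and $\si_R\to\si$ as $R\to\infty$. Also,
$\Cov(G_\De,W(\De))\ge\be R^d$, where $\be>0$ depends only on $d$.
\end{lemma}

\begin{proof}
The number $\si_R^2$ is the sum in \eqref{sigma} with the extra factor
\[
R^{-d}\vol\{s:\ s+Q_k\subset\De,\ s+t+Q_l\subset\De\}
\]
under the integral. This factor lies in $[0,1]$ and tends to $1$, which proves
the first claim.

If $t+Q_k\subset\De$, then $\Cov(\xi_k(t),W(\De))$ equals
$\gamma_k=\Cov(\xi_k(0),W(Q_k))$. This number is positive, because $\psi_k$ is
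nondecreasing and nonconstant. Keeping only $k=(1,\dots,1)$ we get
$\Cov(G_\De,W(\De))\ge\gamma_{(1,\dots,1)}(R-2)^d$. We take
$\be=2^{-d}\gamma_{(1,\dots,1)}$.
\end{proof}

Define
\[
h=\min(\be/16,1)^2\,,\qquad\ka=2^{-3d-4}h\,.
\]
A Gaussian variable with variance $\si^2v$ reaches the level $\si^2\la v$ at
the logarithmic cost $\frac12\si^2\la^2v$. We show that $X(B)$ reaches a higher
level at the same cost.

\begin{proposition}\label{lower}
Let $\de\in(0,1]$. Let a box $B$ and a number $\la$ vary along a sequence so
that $\width B\to\infty$, $\la\to0$ and $\la L(B)\ge\de$. Then, with
$v=\vol B$,
\[
\liminf\frac1{\la^2v}\log\PP\big(X(B)\ge(\si^2+\ka\de)\la v\big)\ge
-\frac{\si^2}2\,.
\]
\end{proposition}

We start the proof. All limits are taken along the given sequence, and
``eventually'' means ``for all but finitely many of its terms''. By
stationarity, let $B=[0,r_1]\times\dots\times[0,r_d]$. Eventually
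$\la\ge\de(1+\log v)^{-d}$, and so
\begin{equation}\label{speed}
\la^2v\to\infty\,.
\end{equation}

Using Lemma \ref{block}, fix $R\ge4$ such that
$\si_R^2\ge\si^2-\frac12\ka\de$. Let $\De_1,\dots,\De_N$ be the cubes of the
grid $R\Z^d$ that are contained in $B$; then $NR^d/v\to1$. The variables
$G_j=G_{\De_j}$ are independent, identically distributed and bounded. Put
$G=G_1+\dots+G_N$, and make Cram\'er's change of measure:
\[
\frac{\D\tP}{\D\PP}=\exp\big(\la G-\La_G(\la)\big)\,.
\]
Under $\tP$, the restrictions of $W$ to the cubes $\De_j$ and to the rest of
$\R^d$ remain independent. The distribution of the last restriction is
unchanged. The distribution of each of the others acquires a density
proportional to $\E^{\la G_j}$, and eventually this density is at most $2$.

Expanding in $\la$, with $R$ fixed, we get
\begin{equation}\label{tilt}
\La_G(\la)=\big(\tfrac12\si_R^2+o(1)\big)\la^2v\,,\qquad
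\tE G=\big(\si_R^2+o(1)\big)\la v\,,
\end{equation}
and eventually, by Lemma \ref{block},
\begin{equation}\label{drift}
\tE W(\De_j)\ge\tfrac12\be\la R^d\,.
\end{equation}
The variance of $G$ under $\tP$ is at most a constant times $v$. By
\eqref{speed}, \eqref{tilt} and Chebyshev's inequality,
\begin{equation}\label{lln}
\frac G{\la v}\to\si_R^2\qquad\text{in $\tP$-probability.}
\end{equation}

Next we select the large scales that will detect the drift \eqref{drift}.

\begin{lemma}\label{scales}
Eventually there is a set $F\subset\N^d$ such that

(a) $\la|F|\ge2^{-2d-1}\de$;

(b) $p_k\le1/\la$ and $2^{k_i}\le r_i/2$ for all $k\in F$ and all $i$.

\noindent These sets can be chosen so that

(c) $\min_ik_i\to\infty$ and $\la^4q_k\to\infty$, uniformly in $k\in F$.
\end{lemma}

\begin{proof}
Put $\ell_i=\lfloor\log r_i\rfloor$. Eventually $2^{\ell_i}\le r_i/2$ and
$\la\ell_1\cdots\ell_d>\de/2>\la$. So there is a greatest integer $M\ge1$ such
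that the numbers $n_i=\min(\ell_i,M)$ and their product $p=n_1\cdots n_d$
satisfy $\la p\le\de/2$. Replacing $M$ by $M+1$ multiplies $p$ by at most
$2^d$. Therefore
\[
2^{-d-1}\de<\la p\le\de/2\,.
\]
In particular $M^d\ge p\to\infty$, and so all $n_i\to\infty$.

Take $F=\{k:n_i/2<k_i\le n_i\text{ for all }i\}$. Then $|F|\ge2^{-d}p$, which
gives (a), and (b) is clear. For $k\in F$ we have
$\log_2q_k\ge\frac12\max_in_i\ge\frac12p^{1/d}$. Since $p>2^{-d-1}\de/\la$, the
volume $q_k$ grows faster than every power of $1/\la$. This gives (c).
\end{proof}

Let $B'=[0,r_1/2]\times\dots\times[0,r_d/2]$ and $H=X[F\times B']$.

\begin{lemma}\label{gain}
$\tP(H\ge2\ka\de\la v)\to1$.
\end{lemma}

\begin{proof}
All estimates below hold eventually, uniformly in $(k,t)\in F\times B'$. The
window $A=t+Q_k$ is contained in $B$. We write $W(A)$ as the sum of the
variables $W(A\cap\De_j)$ and $W(A\setminus\bigcup_j\De_j)$, which are
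independent under $\tP$.

Each summand has a nonnegative mean under $\tP$, by \eqref{harris}. The cubes
$\De_j$ that are contained in $A$ fill at least half of $A$, by Lemma
\ref{scales}(c). So \eqref{drift} gives $\tE W(A)\ge\frac14\be\la q_k$. The
second moment of each summand under $\tP$ is at most twice the volume of its
set, so the variance of $W(A)$ under $\tP$ is at most $2q_k$. Hence
\[
\tP\Big(\frac{W(A)}{q_k}<\frac{\be\la}8\Big)\le\frac{128}{\be^2\la^2q_k}
\to0\,.
\]
By Lemma \ref{scales}(b,c), $p_k^{-2}\ge\la^2$ and $q_k^{-1/4}\le\be\la/16$.
Therefore $\psi_k(\be\la/8)\ge h\la^2$, and
\[
\tP\big(\xi_k(t)<h\la^2\big)\to0\qquad\text{uniformly on }F\times B'\,.
\]

Equip $F\times B'$ with the product of the counting and Lebesgue measures. By
Fubini's theorem and Markov's inequality, with $\tP$-probability tending to $1$
we have $\xi_k(t)\ge h\la^2$ on at least half of $F\times B'$. On the rest,
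$\xi_k(t)\ge0$. Also, $m_k\le\frac14h\la^2$ by \eqref{mk} and Lemma
\ref{scales}(c). On this event, by Lemma \ref{scales}(a),
\[
H\ge\tfrac14h\la^2|F|\cdot2^{-d}v\ge2^{-3d-3}h\de\la v=2\ka\de\la v\,.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Prop.~\ref{lower}]
Let $0<\eta\le\frac14\ka\de$, and consider the event
\[
E_1=\big\{G+H\ge(\si_R^2-\eta+2\ka\de)\la v\big\}\,.
\]
By \eqref{lln} and Lemma \ref{gain}, eventually the intersection of $E_1$ with
$\{G\le(\si_R^2+\eta)\la v\}$ has $\tP$-probability at least $\frac12$.
Returning to $\PP$, and using \eqref{speed} and \eqref{tilt}, we get
\[
\PP(E_1)\ge\tfrac12\exp\big(\La_G(\la)-(\si_R^2+\eta)\la^2v\big)=
\exp\big(-(\tfrac12\si_R^2+\eta+o(1))\la^2v\big)\,.
\]

Eventually the windows of $H$ are too large to fit into a cube $\De_j$. So the
subsets of $\N^d\times B$ that define $G_1,\dots,G_N$ and $H$ are disjoint, and
$X(B)-G-H=X[D]$, where $D$ is the complement of their union. By \eqref{sigma},
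\eqref{speed} and Chebyshev's inequality, the event
$E_2=\{X[D]\ge-\eta\la v\}$ satisfies $\PP(E_2)\to1$.

The indicators of $E_1$ and $E_2$ are increasing. By \eqref{harris},
$\PP(E_1\cap E_2)\ge\PP(E_1)\PP(E_2)$. On $E_1\cap E_2$,
\[
X(B)\ge(\si_R^2-2\eta+2\ka\de)\la v\ge(\si^2+\ka\de)\la v\,.
\]
So the lower limit in question is at least
$-\frac12\si_R^2-\eta\ge-\frac12\si^2-\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We take the field \eqref{field}. It is splittable by Prop.~\ref{spl}, and
$\si>0$ by \eqref{sigma}.

Item (a). For $\la>0$ and every $x$ we have
$\La_B(\la)\ge\la x+\log\PP(X(B)\ge x)$. Take $x=(\si^2+\ka\de)\la v$ and apply
Prop.~\ref{lower}. The lower limit is at least $\si^2+\ka\de-\frac12\si^2$.

Item (b). Put
\[
\de'=\min\Big(1,\frac{\si\de}{\si^2+\ka}\Big)\,,\qquad
\la_n=\frac{c_n\si}{(\si^2+\ka\de')\sqrt{v_n}}\,.
\]
Then $\la_n\to0$, $\la_nL(B_n)\ge\de'$, and
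$(\si^2+\ka\de')\la_nv_n=c_n\si\sqrt{v_n}$. By Prop.~\ref{lower} with $\de'$ in
place of $\de$,
\[
\liminf_{n\to\infty}\frac1{c_n^2}\log\PP\big(X(B_n)\ge c_n\si\sqrt{v_n}\big)\ge
-\frac12\Big(\frac{\si^2}{\si^2+\ka\de'}\Big)^2>-\frac12\,.\qedhere
\]
\end{proof}

\begin{remark}\label{signs}
One field can serve both signs of $\la$. Let $X'$ be an independent copy of
$X$. The field $X-X'$ is splittable, by the proof of Prop.~\ref{spl} with
$M=2^{|I|+1}$. Its asymptotic variance is $2\si^2$, and its cumulant generating
function is the even function $\La_B(\la)+\La_B(-\la)$.

For $\la>0$, apply \eqref{harris} to the increasing variables $-\E^{-\la G}$
and $-\E^{-\la(X(B)-G)}$. Since $X(B)-G$ is centered, we get
$\La_B(-\la)\ge\La_G(-\la)$. As $R$ is arbitrary, it follows that
$\liminf\La_B(-\la)/(\la^2v)\ge\frac12\si^2$ whenever $\width B\to\infty$ and
$\la\to0+$. Now combine this with Theorem \ref{th2}(a), along a subsequence, and
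with Theorem \ref{th1}. For $X-X'$, along any sequence with
$\width B\to\infty$ and $0\ne\la\to0$, linear response holds if and only if
$\la L(B)\to0$.
\end{remark}

\end{document}
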